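# The condition number of linear finite elements on anisotropic meshes: a two-sided formula and a universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the condition number of the linear finite element stiffness matrix, with or without Jacobi scaling, up to a constant factor by an explicit geometric formula. The formula holds on convex polytopes in every dimension d ≥ 2, for all meshes that satisfy the maximum angle condition and have comparable neighbouring elements. The constants do not depend on aspect ratios. The upper bound holds for every mesh and proves an estimate conjectured by Kamenski and Huang. For unrestricted tetrahedral meshes we prove a barrier: every sparse integer matrix can be encoded in a mesh of nearly linear size. Estimating the scaled condition number is then as hard as testing a general sparse matrix for numerical singularity, and the discrete Poisson equation is as hard as a general sparse linear system.

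## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Consider a conforming mesh of $N$ closed simplices with at least one interior vertex. The hat functions $\phi_j$ of the interior vertices have supports $\omega_j$ and span $V_h\subset H^1_0(\Omega)$. We write $u=\sum u_j\phi_j$ and $A_{ij}=\int\nabla\phi_i\cdot\nabla\phi_j$.

Let $\kappa_J$ be the condition number of $D^{-1/2}AD^{-1/2}$, where $D=\operatorname{diag}A$. Cauchy–Schwarz on each element gives $A\preceq(d+1)D$. Therefore
$$\lambda_{\max}(A)\asymp\max_jA_{jj},\qquad \kappa_J\asymp\max_{0\ne u\in V_h}\frac{\sum_jA_{jj}u_j^2}{\|\nabla u\|^2}.\tag{1}$$

For each element $K$, fix by John's theorem a centred ellipsoid $E_K$ with $E_K\subset K-K\subset\sqrt d\,E_K$. Its semi-axes are $h_1(K)\ge\dots\ge h_d(K)$. With $B_t$ the closed centred ball of radius $t$, put
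$$E_K(t)=E_K+B_t,\qquad \beta_K=h_d(K)^{-2},\qquad \delta_K=\max_K\delta .$$

### 1.2 Previous results

**Conditioning.** Upper bounds on nonuniform meshes go back to Fried [F], who introduced an auxiliary density, and to Bank and Scott [BS]. Graham and McLean [GM] treated anisotropic meshes with comparable neighbours. For arbitrary meshes, the best bounds I know are the following.

- Kamenski, Huang and Xu [KHX] proved $\kappa_J\lesssim(\sum_K|K|\beta_K^{d/2})^{2/d}$ for $d\ge3$, with an additional logarithm for $d=2$.
- Kamenski [Ka] proved $\lambda_{\min}(A)^{-1}\lesssim(\sum_j|\omega_j|^{1-d/2})^{2/d}$, again with a logarithm for $d=2$.
- Kamenski and Huang [KH] included the distance to the boundary. Their experiments showed that the resulting bounds are still not sharp. For $d=2$ they conjectured [KH, §5.2]
$$\kappa_J\le C\sum_K|K|\beta_K\log(1+\delta_K/|K|).\tag{2}$$

All these estimates are one-sided.

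**Solvers.** On meshes of bounded quality, $A$ is spectrally equivalent to a diagonally dominant matrix, so $Au=f$ can be solved in nearly linear time [BHV, ST]. Extending such guarantees to wider classes of diffusion discretizations is posed as an open problem in [A+, §2.1].

Kyng and Zhang [KZ] showed that truss stiffness matrices are as hard as general sparse matrices. Augenstein [Au] encoded general systems in Maxwell's equations with a variable coefficient, at a cost of exponent $3/2$ in the size. I know of no such result for the scalar Poisson equation. The best known time for general polynomially conditioned systems with $s$ nonzeros is $\tilde O(s^2)$ [Ke].

### 1.3 The two-sided formula

For a function $\rho\ge0$ write $\rho(P)=\int_P\rho$, and define
$$\boxed{\ \Lambda(\rho)=\sup_{Q:\ 3Q\subset\Omega,\ \rho(Q)>0}\ \frac1{\rho(Q)}\sum_{P\subseteq Q}\frac{\rho(P)^2}{\ell(P)^{d-2}}\ }$$
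Here $P$ and $Q$ are dyadic cubes, $\ell$ denotes side length, and $3Q$ is the concentric triple of $Q$. This is a localized form of the Kerman–Sawyer testing constant [KS].

A *density* is a function $\rho\ge0$ that has a constant value $\rho_K$ on each element and vanishes on elements with no interior vertex. For a density put
$$\mu(\rho)=\max_{0\ne u\in V_h}\frac{\sum_j\rho(\omega_j)u_j^2}{\|\nabla u\|^2}.$$
Two densities matter most. The first is $\beta$, equal to $\beta_K$ on each element with an interior vertex. The second is $\nu=\sum_j1_{\omega_j}/|\omega_j|$.

We use two local conditions, with a constant $\Gamma\ge1$.

- **(MA)** For every element $K$ and every $v\in\mathbb R^d$, we have $|v|\le\Gamma\max_e|v\cdot e|/|e|$, where $e$ ranges over the edge vectors of $K$. This is Jamet's form of the maximum angle condition [J].
- **(NB)** $E_K\subset\Gamma E_{K'}$ whenever $K$ and $K'$ touch.

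Neither condition bounds the aspect ratios or requires a tensor-product structure.

**Theorem A.**

(a) For every mesh and every density, $\mu(\rho)\le C(\Omega)\Lambda(\rho)$.

(b) If $\Omega$ is convex and (MA) and (NB) hold, then $\mu(\rho)\ge c(d,\Gamma)\Lambda(\rho)$ for every density.

(c) Under the hypotheses of (b),
$$\kappa_J\asymp\Lambda(\beta),\qquad \lambda_{\min}(A)^{-1}\asymp\Lambda(\nu),\qquad \kappa(A)\asymp\Lambda(\nu)\max_jA_{jj},$$
with constants depending only on $\Omega$ and $\Gamma$. The three upper bounds hold for every mesh of every Lipschitz polytope.

Part (a) combines Fried's idea with classical harmonic analysis. The main new content is the converse (b), which shows that the bound is attained on each individual mesh of the class.

**Corollary 1.** For every mesh, $\kappa_J\le C(\Omega)\max_K\beta_K\delta_K^2$. For every planar mesh,
$$\kappa_J\le C(\Omega)\sum_K|K|\beta_K\log\bigl(1+\delta_K/h_1(K)\bigr).$$
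In particular, conjecture (2) is true.

For a quasi-uniform mesh with a layer of flat elements along the boundary, the first bound is $O(N^{2/d})$ whatever the aspect ratio. This is the behaviour observed numerically in [KH].

As another example, take a Kuhn-triangulated tensor grid of the unit cube with spacing $1/n$, refined geometrically to width $\varepsilon$ towards a horizontal plane. Theorem A gives $\kappa_J\asymp n^2$ for the bottom face and $\kappa_J\asymp n^2+\varepsilon^{-1}$ for the midplane. The bound of [KHX] is $n^2+\varepsilon^{-4/3}$ in both cases.

For a diffusion matrix with $d_{\min}I\preceq\mathbb D\preceq d_{\max}I$, the upper bounds for $\kappa_J$ hold with the same proofs if $\beta_K$ is defined as in [KH]. The lower bounds then hold with constants that also depend on $d_{\max}/d_{\min}$.

### 1.4 Universality

Let $G$ be an integer matrix with $n$ columns, no zero row or column, and $s$ nonzero entries, all of modulus at most $U\ge2$. Put $\sigma(G)=\min_{|x|=1}|Gx|$. The symbols $\lesssim_*$ and $\asymp_*$ hide factors $(sU)^{O(1)}$ that are independent of $\varepsilon$.

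**Theorem B.** For each $\varepsilon=2^{-k}\le1/2$ there is a conforming tetrahedral mesh of the unit cube, with $n$ marked interior vertices, that has the following properties.

1. It has $N=O(L\log L)$ elements, where $L=O(s\log U)$. Its largest aspect ratio is $\alpha\asymp_*1/\varepsilon$. Its coordinates are rationals with $O(\log(sU/\varepsilon))$ bits, and it can be constructed in nearly linear time.
2. For every $x\in\mathbb R^n$,
$$\min\{\|\nabla u\|^2:\ u\in V_h,\ u=x\text{ at the marked vertices}\}\asymp_*|x|^2+\varepsilon^{-1}|Gx|^2.$$
3. $\kappa_J\asymp_*\bigl(\varepsilon+\sigma(G)^2\bigr)^{-1}$.

In the next corollary, "mesh" means a tetrahedral mesh of the unit cube with rational coordinates of $O(\log N)$ bits, and $\gamma\ge1$ is fixed. Matrices have $s$ nonzeros, and all their data are integers bounded by $s^{O(1)}$.

**Corollary 2.**

(a) Suppose that, for every mesh and every $u=A^{-1}e_j$, one can compute $\tilde u$ with $\|\tilde u-u\|_A\le\frac12\|u\|_A$ in time $\tilde O(N^\gamma)$. Then every system $Mx=b$ with $\|M^{-1}\|\le s^{O(1)}$ can be solved to any inverse polynomial accuracy in time $\tilde O(s^\gamma)$.

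(b) Suppose that, for some fixed $c,\theta>0$, one can compute for every mesh a number $\Phi$ with $\kappa_J\le\Phi\le N^c\alpha^{1-\theta}\kappa_J$ in time $\tilde O(N^\gamma)$. Then, for every fixed $c'$, one can distinguish $\sigma(G)=0$ from $\sigma(G)\ge s^{-c'}$ in time $\tilde O(s^\gamma)$.

Thus a nearly linear time multigrid method that halves the error on all tetrahedral meshes would solve all polynomially conditioned sparse systems in nearly linear time. Any exponent $\gamma<2$ would already improve on [Ke].

There is also an unconditional obstruction to geometric formulas.

**Proposition 3.** For every $\theta>0$ there are two families of meshes $\mathcal T_\varepsilon,\mathcal T'_\varepsilon$ of the cube, with the same connectivity and $O(1)$ elements, with the following properties. Corresponding vertices are within distance $\theta$. Corresponding edge lengths, face areas and volumes agree within a factor $1+\theta$. Nevertheless, as $\varepsilon\to0$,
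$$\kappa_J(\mathcal T_\varepsilon)\ge c/\varepsilon,\qquad\kappa_J(\mathcal T_\varepsilon')\le C_\theta.$$

So no estimate that is stable under small relative changes of these data can be sharp on all tetrahedral meshes.

I do not claim Theorem A(b) for nonconvex domains or without (NB), nor Theorem B in the plane.

## 2. The upper bound

We use two standard results.

- *Hardy's inequality* [N]. On a bounded Lipschitz domain, $\int v^2/\delta^2\le C(\Omega)\|\nabla v\|^2$ for all $v\in H_0^1(\Omega)$.
- *Dyadic Carleson embedding* [NTV]. Let $W$ be a dyadic cube, and let $a_P\ge0$ satisfy $\sum_{P\subseteq Q}a_P\le\Lambda\rho(Q)$ for all dyadic $Q\subseteq W$. Then $\sum_{P\subseteq W} a_P\bigl(\rho(P)^{-1}\int_Pf\rho\bigr)^2\le4\Lambda\int_W f^2\rho$. Cubes with $\rho(P)=0$ are omitted.

**Proof of Theorem A(a).** We show that every bounded $\rho\geq0$ satisfies
$$\int\rho v^2\le C(\Omega)\Lambda(\rho)\|\nabla v\|^2\qquad(v\in H^1_0(\Omega)).\tag{3}$$

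The maximal dyadic cubes $W$ with $3W\subset\Omega$ partition $\Omega$, and $\delta\lesssim\ell(W)$ on $W$. Fix such a cube, let $v_W$ be the mean of $v$ on it, and put $g=|\nabla v|$. Telescoping and the $L^1$ Poincaré inequality give, almost everywhere on $W$,
$$|v-v_W|\lesssim Tg:=\sum_{P\subseteq W}\ell(P)^{1-d}\Big(\int_Pg\Big)1_P .$$

Let $f\ge0$ and $m(P)=\int_Pf\rho$. Since $\sum_{P'\subseteq P}\ell(P')m(P')=2\ell(P)m(P)$, expanding the square gives
$$\int\Big(\sum_{P\subseteq W}\ell(P)^{1-d}m(P)1_P\Big)^2\le4\sum_{P\subseteq W}\ell(P)^{2-d}m(P)^2\le16\Lambda(\rho)\int_W f^2\rho .$$
The last step is Carleson embedding with $a_P=\ell(P)^{2-d}\rho(P)^2$. By duality, $\int_W\rho(Tg)^2\le16\Lambda(\rho)\int_Wg^2$.

The term $P=Q=W$ in the definition of $\Lambda$ shows that $\rho(W)\le\Lambda(\rho)\ell(W)^{d-2}$. Hence $\rho(W)v_W^2\lesssim\Lambda(\rho)\int_Wv^2/\delta^2$. Summing over $W$ and applying Hardy's inequality proves (3).

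Finally, for $u\in V_h$, norm equivalence on the reference simplex gives
$$\sum_j\rho(\omega_j)u_j^2=\sum_K\rho_K|K|\sum_{j\in K}u_j^2\lesssim\int\rho u^2.\qquad\blacksquare$$

**Proof of Corollary 1.** Since $B_{h_d(K)}\subset K-K$, we have $|\nabla\phi_j|^2\le\beta_K$ on $K$. Therefore
$$A_{jj}\le\beta(\omega_j),\tag{4}$$
and $\kappa_J\lesssim\Lambda(\beta)$ by (1) and part (a). If $3Q\subset\Omega$, then $\delta\ge\ell(Q)$ on $Q$, and
$$\sum_{P\subseteq Q}\ell(P)^{2-d}\beta(P)^2\le\tfrac43\,\ell(Q)^2\beta(Q)\sup_Q\beta.$$
This proves the first bound.

Next, $K$ lies in a box with sides $\asymp h_i(K)$. Also $|K|\asymp\prod_i h_i(K)$ and $|E_K(t)|\asymp\prod_i(h_i(K)+t)$. So every cube $P$ of side $t$ satisfies
$$|K\cap P|\lesssim\prod_i\min\{h_i(K),t\}\lesssim\frac{|K|\,t^d}{|E_K(t)|}.\tag{5}$$
A cube $Q$ that meets $K$ and has $3Q\subset\Omega$ satisfies $\ell(Q)\le\delta_K$. For $d=2$ it follows that
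$$\Lambda(1_K)\lesssim|K|\sum_{\text{dyadic }t\le\delta_K}\frac t{h_1(K)+t}\lesssim|K|\log\bigl(1+\delta_K/h_1(K)\bigr).$$
Apply (3) to $1_K$, multiply by $\beta_K$, and sum over $K$. Since $\sum_jA_{jj}u_j^2\lesssim\int\beta u^2$, this proves the second bound. It implies (2) because $|K|\lesssim h_1(K)\operatorname{diam}\Omega$. $\blacksquare$

## 3. Element shapes vary in a Lipschitz way

In Sections 3 and 4, $\Omega$ is convex, (MA) and (NB) hold, and constants depend only on $d$ and $\Gamma$. The function $\delta$ is concave on $\bar\Omega$. Let $I$ denote linear interpolation at all vertices. By (MA),
$$\operatorname{Lip}(If)\le\Gamma\operatorname{Lip}(f).\tag{6}$$

A short segment can cross arbitrarily many thin elements, and (NB) loses a factor $\Gamma$ at each crossing. The key geometric fact is that under (MA) these losses do not accumulate.

**Proposition 4.** Let $R\ge1$, $t>0$, $p\in K$ and $p'\in K'$. If $|p-p'|\le Rt$ and $\delta(p),\delta(p')\ge t/R$, then $E_K(t)\subset C_RE_{K'}(t)$.

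A related link between angle conditions and Lipschitz metrics appears in Mirebeau's thesis [M, Ch. 5]. Put $c_*=1/(2\Gamma)$ and $\Gamma_1=\sqrt d\,\Gamma$.

**Lemma 5.** If $p\in K$, $v\in c_*E_K$ and $p+v\in\bar\Omega$, then $p+v$ lies in an element touching $K$. If $p$ is an interior vertex of $K$, then $p+c_*E_K\subset\bar\Omega$.

*Proof.* Let $\chi$ be the sum of the hat functions of all vertices of $K$, including boundary vertices. It equals $1$ on $K$ and vanishes on elements that do not touch $K$. If $K'$ touches $K$, then $v\in\frac12(K'-K')$, so $|\nabla\chi\cdot v|\le\frac12$ on $K'$. Hence $\chi(p+v)\ge\frac12$. For the second claim, apply the same argument to the hat function of $p$, extended by zero. $\blacksquare$

The next lemma replaces an arbitrary multiplicative loss $M$ by the fixed loss $\Gamma_1$ and an additive error.

**Lemma 6.** Let $p\in K$, $p'\in K'$ and $|p-p'|\le t\le\delta(p)/5$. If $E_K\subset ME_{K'}(t)$ with $M\ge1$, then $E_K\subset\Gamma_1E_{K'}+B_{CMt}$.

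*Proof.* Let $b$ be the barycentre of $K$. Put $\theta=c_*/(M\sqrt d)\le\frac12$ and $x=p+\theta(b-p)$. By hypothesis, $x-p=v+w$ with $v\in c_*E_{K'}$ and $|w|\le t$.

The point $y=p'+v$ satisfies $|x-y|\le2t$, while $\delta(x)\ge\delta(p)/2$ by concavity. Hence $y\in\bar\Omega$. By Lemma 5, $y$ lies in an element $K''$ touching $K'$.

Let $f=\operatorname{dist}(\cdot,K'')$. Then $If(y)=0$, so $If(x)\le2\Gamma t$ by (6). All barycentric coordinates of $x$ in $K$ are at least $\theta/(d+1)$, and $f\ge0$. Thus $f\lesssim Mt$ at every vertex of $K$, and by convexity on all of $K$. Therefore
$$E_K\subset K-K\subset(K''-K'')+B_{CMt}\subset\Gamma_1E_{K'}+B_{CMt}.\qquad\blacksquare$$

**Proof of Proposition 4.** We prove the following statement by downward induction on $k=d,\dots,1$, with constants $c_k\le1/5$ and $C_k\ge1$:

$(\ast_k)$ If $p\in K$, $p'\in K'$ and $|p-p'|\le t\le c_k\min\{h_k(K),\delta(p)\}$, then $E_K\subset C_kE_{K'}(t)$.

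Lemma 5 and (NB) give $(\ast_d)$. Assume $(\ast_{k+1})$, and let $c_k\le c_{k+1}/2$ be small.

Put $p_0=p$ and $K_0=K$. Given $p_i\in K_i$, let $s_i=c_{k+1}h_{k+1}(K_i)$. If $|p_i-p'|\le s_i$, stop and set $n=i$. Otherwise move a distance $s_i$ towards $p'$ to a point $p_{i+1}$, and choose an element $K_{i+1}$ containing it. The process stops because the mesh is finite, and
$$s_0+\dots+s_{n-1}\le t.$$
Write $E_i=E_{K_i}$. Since $t\le c_{k+1}\delta(p_i)$, the statement $(\ast_{k+1})$ gives
$$E_i\subset C_{k+1}E_{i+1}(s_i)\quad(i<n),\qquad E_n\subset C_{k+1}E_{K'}(t).\tag{7}$$
It therefore suffices to prove $E_0\subset CE_{n-1}(t)$ when $n\ge1$.

Let $\Pi_i$ be the orthogonal projection onto the $k$ longest axes of $E_i$. Then $\Pi_iE_i\subset E_i$, and $|z-\Pi_iz|\le s_i/c_{k+1}$ for $z\in E_i$. For $v\in E_0$ define $v_0=\Pi_0v$ and $v_i=\Pi_iv_{i-1}$. We claim that, for all $v\in E_0$ and $i\le n-1$,
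$$v_i\in(\Gamma_1+1)E_i,\qquad|v-v_i|\le C't.\tag{8}$$

This is clear for $i=0$. Suppose that the inclusion in (8) holds for all indices below $i$. For $1\le j\le i$, (7) gives $v_{j-1}\in(\Gamma_1+1)C_{k+1}E_j(s_{j-1})$. Hence
$$|v_j-v_{j-1}|\le(\Gamma_1+1)C_{k+1}\,(s_j/c_{k+1}+s_{j-1}).$$
Summation gives $|v-v_j|\le C't$ for all $j\le i$. Writing $v=v_{i-1}+(v-v_{i-1})$, we obtain $E_0\subset ME_i(t)$. The constants $C'$ and $M$ do not depend on $i$ or $c_k$.

Lemma 6 improves this inclusion to $E_0\subset\Gamma_1E_i+B_{C''t}$. By the min–max characterization of the semi-axes,
$$h_k(K)\le\Gamma_1h_k(K_i)+C''t.$$
Since $h_k(K)\ge t/c_k$, a small choice of $c_k$ ensures $h_k(K_i)\ge(C'+C'')t$. Equivalently, $\Pi_iB_{(C'+C'')t}\subset E_i$. Applying $\Pi_i$ to the relation $v_i\in\Gamma_1E_i+B_{(C'+C'')t}$ now gives $v_i\in(\Gamma_1+1)E_i$. This proves (8), and the case $i=n-1$ proves $(\ast_k)$.

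In $(\ast_1)$ the restriction $t\le c_1h_1(K)$ can be dropped, because otherwise $E_K\subset B_{t/c_1}$. Under the hypotheses of the proposition, $\delta\ge t/R$ on the whole segment $[p,p']$. Divide it into $O(R^2)$ pieces of length at most $c_1t/R$ and apply $(\ast_1)$ to each. $\blacksquare$

## 4. The lower bound

**Proof of Theorem A(b).** We construct an anisotropic finite element version of a Wolff potential [HW].

Fix a dyadic cube $Q$ with $3Q\subset\Omega$ and $\rho(Q)>0$. Let $\ell=\ell(Q)$, and let $t$ and $t'$ range over $\ell,\ell/2,\ell/4,\dots$. Let $\mathcal K$ be the set of elements with $\rho_K|K\cap Q|>0$. For each $K\in\mathcal K$ choose an interior vertex $p_K$, and put
$$m_K=\rho_K\sqrt{|K|\,|K\cap Q|}.$$
Sums over elements run over $\mathcal K$. Two centred convex bodies are called *comparable* if each lies in a constant multiple of the other.

**Step 1: geometry.** Take $y\in K\cap Q$, so that $\delta(y)\ge\ell$. By Lemma 5, the point $p_K-(c_*/\sqrt d)(y-p_K)$ lies in $\bar\Omega$. Concavity gives $\delta(p_K)\gtrsim\ell$, and also $\delta\ge\delta(p_K)/2$ on $p_K+\frac12c_*E_K$. Hence there is a constant $\eta\in(0,c_*/2]$ such that
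$$R_K(t):=p_K+\eta E_K(t)\subset\{x\in\Omega:\delta(x)\ge\eta\ell\}.$$

Every point of $R_K(t)$ is within distance $t$ of a point of $p_K+\eta E_K$, and that point lies in an element touching $K$. By Proposition 4 and (NB), every element $K'$ meeting $R_K(t)$ has $E_{K'}(t)$ comparable to $E_K(t)$. So the union $U_K(t)$ of all mesh elements meeting $R_K(t)$ satisfies
$$U_K(t)\subset p_K+CE_K(t).\tag{9}$$

For $K,K'\in\mathcal K$, write $K\sim_tK'$ if $U_K(t)$ meets $U_{K'}(t)$, or if $K$ and $K'$ meet a common dyadic cube $P\subseteq Q$ of side $t$. In either case, the preceding paragraph and Proposition 4 show that
$$E_K(t)\text{ and }E_{K'}(t)\text{ are comparable},\qquad p_{K'}\in p_K+CE_K(t).\tag{10}$$

**Step 2: clusters.** Fix $t$ and a small constant $\eta'\le\eta$. Choose a maximal family of *centres* $Z\in\mathcal K$ whose sets $p_Z+\eta'E_Z(t)$ are disjoint. Assign each $K\in\mathcal K$ to a centre whose set meets $p_K+\eta'E_K(t)$.

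If $K$ is assigned to $Z$, then $K\sim_tZ$. So $p_K\in p_Z+C\eta'E_Z(t)$, with $C$ independent of $\eta'$. Fix $\eta'$ so small that
$$p_{K'}\in p_K+\tfrac12\eta E_K(t)\quad\text{whenever }K,K'\text{ have the same centre}.\tag{11}$$
Let $M_Z$ be the sum of $m_K$ over the elements assigned to $Z$, and put
$$S_t=\sum_Z\frac{M_Z^2}{|E_Z(t)|},\qquad S=\sum_tt^2S_t .$$
The numbers $S_t$ stay bounded as $t\to0$, so $0<S<\infty$.

Call two centres related if their clusters contain elements $K\sim_tK'$. By (10), disjointness and a volume count, each centre is related to $O(1)$ centres. Using $2M_ZM_{Z'}\le M_Z^2+M_{Z'}^2$, we obtain
$$\sum_{K\sim_tK'}\frac{m_Km_{K'}}{|E_K(t)|}\lesssim S_t.\tag{12}$$

**Step 3: $S$ dominates the dyadic sum.** By (5), summing over the cubes $P\subseteq Q$ of side $t$ gives
$$\rho_K^2\sum_P|K\cap P|^2\lesssim \frac{m_K^2\,t^d}{|E_K(t)|}.$$
Expand $\rho(P)^2=(\sum_K\rho_K|K\cap P|)^2$. Only pairs $K\sim_tK'$ contribute. Cauchy–Schwarz in $P$, together with (10) and (12), gives $t^{-d}\sum_P\rho(P)^2\lesssim S_t$. Hence
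$$\sum_{P\subseteq Q}\ell(P)^{2-d}\rho(P)^2\lesssim S.\tag{13}$$

**Step 4: the test function.** Let $\|\cdot\|_{K,t}$ be the norm whose unit ball is $\eta E_K(t)$. Define
$$\psi_{K,t}=I\big[(1-\|\cdot-p_K\|_{K,t})_+\big],\qquad u=\sum_tt^2\sum_K\frac{m_K}{|E_K(t)|}\psi_{K,t}.$$
By Step 1, $\psi_{K,t}$ belongs to $V_h$ and is supported in $U_K(t)$. It is nonnegative, and $|\nabla\psi_{K,t}|\lesssim1/t$ by (6). By (11), $\psi_{K,t}(p_{K'})\ge\frac12$ whenever $K$ and $K'$ have the same centre. Thus
$$\sum_Km_Ku(p_K)\gtrsim S.\tag{14}$$

Put $f_t=\sum_Km_K1_{U_K(t)}/|E_K(t)|$, so that $|\nabla u|\lesssim\sum_ttf_t$. For $t'\le t$ we have $U_{K'}(t')\subset U_{K'}(t)$, and $|U_{K'}(t')|\lesssim|E_{K'}(t')|$ by (9). So (12) gives $\int f_tf_{t'}\lesssim S_t$. Consequently
$$\|\nabla u\|^2\lesssim\sum_t\sum_{t'\le t}tt'S_t\lesssim S.\tag{15}$$

By (14), Cauchy–Schwarz and (15),
$$S^2\lesssim\Big(\sum_K\rho_K|K\cap Q|\Big)\Big(\sum_K\rho_K|K|u(p_K)^2\Big)\le\rho(Q)\mu(\rho)\|\nabla u\|^2\lesssim\rho(Q)\mu(\rho)S .$$
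Thus $S\lesssim\rho(Q)\mu(\rho)$. Combining this with (13) and taking the supremum over $Q$ completes the proof. $\blacksquare$

**Proof of Theorem A(c).** The upper bounds follow from (a), (1), (4) and $\nu(\omega_j)\ge1$.

Under (NB), for any $K\subset\omega_j$ the patch $\omega_j$ lies in a translate of $\Gamma_1E_K$. Thus $|\omega_j|\lesssim|K|$, which gives $\nu(\omega_j)\lesssim1$. The patch also lies in a slab of width $O(h_d(K))$. The one-dimensional Poincaré inequality across this slab gives
$$A_{jj}\gtrsim\beta_K\int\phi_j^2\gtrsim\beta(\omega_j).$$
The lower bounds now follow from (b) and (1). $\blacksquare$

## 5. Proof of Theorem B

A nearly flat element imposes a linear constraint on the nodal values. This is the known cause of locking; see [BA, Q+]. We assemble such constraints into a circuit with two layers, using the Dirichlet boundary as ground. The averaging equations in Step 1 follow [KZ]. The routing is in the spirit of book embeddings with logarithmically many spine crossings [EM].

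### Step 1: averaging equations

We use the constant $y_0=0$, the inputs $(y_1,\dots,y_n)=x$, and auxiliary variables. Every equation has the form
$$y_a-2y_b+y_c=0.$$
One such equation can define a new variable as the negative of an old one, as its double, or as the average of two old ones. A sum is an average followed by a doubling.

Compute each $(Gx)_i$ by expanding the entries of $G$ in binary. Form the terms $\pm2^kx_j$ by repeated doubling and negation, and add them one at a time. For each output variable $y_a$, append the equation $y_a-2y_0+y_0=0$. This gives $q=O(s\log U)$ equations.

Let $Ry$ be the vector of their residuals, and let $Y(x)$ be the exactly computed values. An error grows by a factor $O(U)$ along a doubling chain, and errors add in the sums. So, for every $y$ with input part $x$,
$$|Y(x)|\lesssim_*|x|,\qquad|RY(x)|=|Gx|,\qquad|y-Y(x)|\lesssim_*|Ry|.\tag{16}$$
In particular, $|Gx|\lesssim_*|Ry|$.

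### Step 2: plates

Give the three variable occurrences in equation $i$ the labels $3i-2,3i-1,3i$, in order. Call these $L=3q$ occurrences *wires*. Initially place the wires at positions $1,\dots,L$ so that the wires of each variable are consecutive.

Sort the wires by label in $r=\lceil\log_2(L+1)\rceil$ rounds. Round $k$ is a stable sort by the $k$-th least significant bit. Wires that have the same bit keep their relative order in that round.

Put $X=3r+1$. We work in the box $[0,X+1]\times[0,L+1]\times[0,4]$, with coordinates $(\xi_1,\xi_2,\xi_3)$. Rescaling it to the unit cube changes energies and aspect ratios only by factors $\asymp_*1$.

A *lower fin* of height $h$ over a planar segment $e$ is the rectangle $e\times[0,h]$. An *upper fin* is $e\times[4-h,4]$. A fin is *tall* if $h=2$ and *short* if $h=1$. The *plates* are the following polygons.

1. Suppose a wire moves from position $i$ to position $i'$ in round $k$. Take a tall fin over $[3k-2,3k-1]\times\{i\}$, a short fin over the segment from $(3k-1,i)$ to $(3k,i')$, and a tall fin over $[3k,3k+1]\times\{i'\}$. These three fins are lower if the wire's $k$-th bit is $0$, and upper otherwise.
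2. If the initial positions $i$ and $i+1$ carry the same variable, take a tall lower fin over $\{1\}\times[i,i+1]$.
3. If the initial position $i$ carries $y_0$, take a tall lower fin over $[0,1]\times\{i\}$.
4. For equation $i$, take the triangle with vertices $(X,3i-2,2)$, $(X,3i,2)$ and $(X+1,3i-1,2)$.

These plates have the following properties.

- Every fin has an edge on the top or bottom of the box. The fins of type 3 also have an edge on the face $\xi_1=0$.
- The fins of one variable are connected through common vertices at heights in $[1,3]$. In particular, consecutive tall fins meet at height $2$.
- Fins of different variables are disjoint. Indeed, short fins on the same side do not cross because the sort is stable, and short fins on opposite sides are separated in height.
- Triangle $i$ has one vertex on the boundary of the box. Its opposite side meets the three wires of equation $i$, at its endpoints and its midpoint.

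### Step 3: the mesh

Cut the box into slabs by the planes $\xi_1\in\mathbb Z$, and cut the slabs into convex cells as follows.

- Cut each slab $3k-1\le\xi_1\le3k$, $1\le k\le r$, at heights $1$ and $3$. Cut its bottom and top layers along the short fins. Its middle layer remains a single cell.
- Cut the last slab at height $2$.
- Cut every other slab by the planes $\xi_2\in\mathbb Z$.

Every plate lies in a facet of a cell.

Triangulate each cross-section $\xi_1\in\mathbb Z$ by halving the squares of its unit grid. The remaining cell walls, cut along all cell edges and plate edges, consist of trapezoids and triangles that span a slab. Triangulate each of these using the integer points where it meets the two bounding cross-sections.

The result is a conforming triangulation of all walls, with $O(L)$ triangles per slab. Each plate consists of at most four triangles, all of whose vertices lie on its boundary. Cone the boundary of each cell from the average of its eight corners. This gives a conforming tetrahedral mesh with $O(Lr)$ elements.

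For each plate $P$, choose an adjacent cell, with centre $c_P$. Let $b_P$ be the barycentre of one triangle of $P$. Since $P$ is convex, $b_P$ lies on no line through an edge of the triangulation of $P$. Put
$$z_P=(1-\varepsilon)b_P+\varepsilon c_P.$$
Retriangulate the pyramid $\operatorname{conv}(P,c_P)$ by coning its boundary triangles from $z_P$. The pyramids have disjoint interiors and their boundaries are unchanged, so the mesh remains conforming.

Call the tetrahedra $\operatorname{conv}(T,z_P)$, with $T$ a triangle of $P$, *flat*. The integer vertices, the cell centres and the points $b_P$ have bounded denominators and size $O(L)$. Hence flat tetrahedra have volume $\asymp_*\varepsilon$, and all others have volume $\asymp_*1$. For the lateral tetrahedra of a pyramid this holds because their volumes are $(1-\varepsilon)$ times their nonzero volumes at $\varepsilon=0$. Property 1 follows.

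### Step 4: the energy

For a triangle $T\subset P$, let $u_T$ be the affine extension of $u|_T$ to the plane of $P$. Define
$$F(u)=\sum_P\sum_{T\subset P}\big(u(z_P)-u_T(b_P)\big)^2 .$$
On the flat tetrahedron over $T$, the tangential gradient of $u$ is that of $u_T$. The derivative along $c_P-b_P$ is $(u(z_P)-u_T(b_P))/\varepsilon$. Writing $|u|$ for the Euclidean norm of the nodal vector, we obtain
$$\|\nabla u\|^2\asymp_*|u|^2+\varepsilon^{-1}F(u).\tag{17}$$
Here $|u|^2\lesssim_*\|\nabla u\|^2$ follows from Poincaré's inequality, since every vertex belongs to a tetrahedron that is not flat.

Let $H$ consist of the plate vertices and the points $z_P$. Applying (17) to the hat functions gives
$$\varepsilon^{-1}\sum_Pu(z_P)^2\lesssim_*\sum_jA_{jj}u_j^2\lesssim_*|u|^2+\varepsilon^{-1}|u_H|^2.\tag{18}$$

### Step 5: decoding and encoding

For each variable $y_a$ with $a\ne0$, choose one initial position $i$ that carries it, and call $(1,i,2)$ its *terminal*. The marked vertices are the terminals of the inputs. Put $\tau=\frac12\min\{\xi_3,4-\xi_3\}$.

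**Lemma 7.**

(a) If $u\in V_h$ has marked values $x$, then $|Gx|^2\lesssim_*F(u)$ and $|u_H|^2\lesssim_*|x|^2+F(u)$.

(b) For every $x$ there is $u\in V_h$ with marked values $x$ such that $|u|\lesssim_*|x|$, $F(u)\lesssim_*|Gx|^2$ and $\sum_Pu(z_P)^2\gtrsim|x|^2$.

*Proof.* (a) Call an error *small* if it is $\lesssim_*\sqrt{F(u)}$. Let $T$ and $T'$ be adjacent triangles of a plate $P$. The affine function $u_T-u_{T'}$ vanishes on their common edge and is small at $b_P$. The distance from $b_P$ to the line of that edge is $\gtrsim_*1$, so $u_T-u_{T'}$ is small on all of $P$. Thus, up to small errors, $u$ is affine on $P$ and $u(z_P)=u(b_P)$.

On a fin, $u$ vanishes along the edge where $\tau=0$. So $u$ is a multiple of $\tau$ there, up to a small error. The multiples for two fins with a common vertex where $\tau\ge\frac12$ differ by a small amount. The multiple is small on fins of type 3.

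Let $y_a$ be the value of $u$ at the terminal of variable $a$, and let $y_0=0$. Chaining through at most $O(Lr)$ fins shows that $u=y_a\tau$, up to a small error, on every fin of variable $a$. Since $u$ is nearly affine on the plates of type 4, $Ry$ is small. Both claims now follow from (16).

(b) Put $u=Y_a(x)\tau$ at the vertices of the fins of variable $a$. Put $u=0$ at all other wall vertices and at the cell centres. Finally put $u(z_P)=u(b_P)$. This function vanishes on the boundary because $Y_0=0$.

The fins contribute nothing to $F(u)$, and triangle $i$ contributes $\lesssim_*(RY(x))_i^2$. So (16) gives the first two bounds. The third holds because $\tau(b_P)\ge1/6$ on every fin and every input has a fin. $\blacksquare$

Property 2 follows from (17) and Lemma 7.

For property 3, write $\sigma=\sigma(G)$. By (17), (18) and Lemma 7(a), every $u$ with marked values $x$ satisfies
$$\sum_jA_{jj}u_j^2\lesssim_*\|\nabla u\|^2+\varepsilon^{-1}|x|^2,\qquad\|\nabla u\|^2\gtrsim_*\varepsilon^{-1}(\varepsilon+\sigma^2)|x|^2.$$
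Since $\sigma\lesssim_*1$, (1) gives $\kappa_J\lesssim_*(\varepsilon+\sigma^2)^{-1}$.

Conversely, apply Lemma 7(b) to a unit vector $x$ with $|Gx|=\sigma$. By (17) and (18), the quotient in (1) is $\gtrsim_*\varepsilon^{-1}/(1+\varepsilon^{-1}\sigma^2)$. This completes the proof of Theorem B. $\blacksquare$

## 6. Consequences

**Proof of Corollary 2.** (a) Assume $b\ne0$. Apply Theorem B to $G=(M,-b)$, and write the marked values as $(x,t)$. Let $j$ be the terminal of $t$, and let $u=A^{-1}e_j$. Put
$$g=u_j=\|u\|_A^2=\max_{v\neq0}v_j^2/\|v\|_A^2 .$$
Property 2, applied to the vector $(M^{-1}b,1)$, gives $g\ge s^{-O(1)}$ uniformly in $\varepsilon$.

Let $\tilde u$ be the solver's output, with marked values $(\tilde x,\tilde t)$. Then
$$|\tilde t-g|=|\langle\tilde u-u,u\rangle_A|\le g/2,\qquad\|\tilde u\|_A^2\le\tfrac94g.$$
Property 2 gives $|M\tilde x-b\tilde t|^2\le s^{O(1)}\varepsilon g$. Since $\tilde t\ge g/2$,
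$$|M(\tilde x/\tilde t)-b|^2\le s^{O(1)}\varepsilon .$$
Choose $\varepsilon$ to be a sufficiently small inverse polynomial in $s$. The mesh then has $\tilde O(s)$ elements and coordinates of $O(\log s)$ bits.

(b) If $\sigma(G)=0$, then $\Phi\ge s^{-O(1)}\varepsilon^{-1}$. If $\sigma(G)\ge s^{-c'}$, then $\Phi\le s^{O(1)}\varepsilon^{\theta-1}$. The exponents hidden in $O(1)$ do not depend on $\varepsilon$, so an inverse polynomial $\varepsilon$ separates the two cases. $\blacksquare$

**Proof of Proposition 3.** Cut the box $[0,3]\times[0,2]\times[0,4]$ by the planes $\xi_1\in\mathbb Z$ and $\xi_2=1$. Take two plates: the tall lower fin and the tall upper fin over $[1,2]\times\{1\}$. Triangulate as in Step 3 to obtain $\mathcal T_\varepsilon$.

To obtain $\mathcal T'_\varepsilon$, move the vertex $(2,1,2)$ to $(2,1,2+\theta')$ before choosing the points $b_P$, where $\theta'>0$ is small. All walls stay planar, and both plates stay convex. Estimates (17) and (18) hold for both meshes with absolute constants.

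No edge or face degenerates as $\varepsilon\to0$. Every volume is $1$, $1-\varepsilon$ or $\varepsilon$ times a positive continuous function of $\theta'$. So, after rescaling to the cube, the geometric assertions hold uniformly in $\varepsilon$ once $\theta'$ is small enough.

On $\mathcal T_\varepsilon$, take $u=\tau$ on both plates, $u(z_P)=\tau(b_P)$, and $u=0$ at all other vertices. Then $F(u)=0$, so $\kappa_J\gtrsim1/\varepsilon$.

On $\mathcal T'_\varepsilon$, the equation $F(u)=0$ forces $u=a\xi_3$ on the lower plate and $u=a'(4-\xi_3)$ on the upper plate. Their two common vertices give $a=a'$ and $(2+\theta')a=(2-\theta')a'$. Hence $u_H=0$. The quadratic form $F$ depends only on $u_H$ and not on $\varepsilon$, so $|u_H|^2\le C_\theta F(u)$. Now (17) and (18) bound $\kappa_J$ independently of $\varepsilon$. $\blacksquare$

## References

[A+] N. Amsel et al., Linear systems and eigenvalue problems: open questions from a Simons workshop, arXiv:2602.05394.

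[Au] Y. Augenstein, Maxwell's equations are universal for sparse linear algebra, arXiv:2610.38913.

[BA] I. Babuška, A. K. Aziz, On the angle condition in the finite element method, SIAM J. Numer. Anal. 13 (1976).

[BHV] E. Boman, B. Hendrickson, S. Vavasis, Solving elliptic finite element systems in near-linear time with support preconditioners, SIAM J. Numer. Anal. 46 (2008).

[BS] R. Bank, L. R. Scott, On the conditioning of finite element equations with highly refined meshes, SIAM J. Numer. Anal. 26 (1989).

[EM] H. Enomoto, M. Miyauchi, Embedding graphs into a three page book with O(M log N) crossings of edges over the spine, SIAM J. Discrete Math. 12 (1999).

[F] I. Fried, Bounds on the spectral and maximum norms of the finite element stiffness, flexibility and mass matrices, Int. J. Solids Struct. 9 (1973).

[GM] I. Graham, W. McLean, Anisotropic mesh refinement: the conditioning of Galerkin boundary element matrices and simple preconditioners, SIAM J. Numer. Anal. 44 (2006).

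[HW] L. Hedberg, T. Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier 33 (1983).

[J] P. Jamet, Estimations d'erreur pour des éléments finis droits presque dégénérés, RAIRO Anal. Numér. 10 (1976).

[Ka] L. Kamenski, Sharp bounds on the smallest eigenvalue of finite element equations with arbitrary meshes without regularity assumptions, SIAM J. Numer. Anal. 59 (2021).

[Ke] J. Kelner, Solving linear systems in Õ(mn log(κ/ε)) bit operations, arXiv:2609.38101.

[KH] L. Kamenski, W. Huang, A study on the conditioning of finite element equations with arbitrary anisotropic meshes via a density function approach, arXiv:1302.6868.

[KHX] L. Kamenski, W. Huang, H. Xu, Conditioning of finite element equations with arbitrary anisotropic meshes, Math. Comp. 83 (2014).

[KS] R. Kerman, E. Sawyer, The trace inequality and eigenvalue estimates for Schrödinger operators, Ann. Inst. Fourier 36 (1986).

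[KZ] R. Kyng, P. Zhang, Hardness results for structured linear systems, arXiv:1705.02944.

[M] J.-M. Mirebeau, Adaptive and anisotropic finite element approximation: theory and algorithms, arXiv:1101.1555.

[N] J. Nečas, Sur une méthode pour résoudre les équations aux dérivées partielles du type elliptique, voisine de la variationnelle, Ann. Scuola Norm. Sup. Pisa 16 (1962).

[NTV] F. Nazarov, S. Treil, A. Volberg, The Bellman functions and two-weight inequalities for Haar multipliers, J. Amer. Math. Soc. 12 (1999).

[Q+] A. Quiriny, J. Lambrechts, N. Moës, V. Kučera, J.-F. Remacle, Taming slivers: a robust TFEM framework for reliable computations on degenerate tetrahedral meshes, arXiv:2606.14301.

[ST] D. Spielman, S.-H. Teng, Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems, SIAM J. Matrix Anal. Appl. 35 (2014).
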